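\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defeq}{\coloneqq}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{Counting matroids of fixed rank by clique partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sparse paving matroids are expected to account for almost all matroids. Pendavingh and van der Pol proved a logarithmic version of this in each fixed rank~$r\ge3$: the number~$m(n,r)$ of rank-$r$ matroids on~$n$ labelled elements and the number~$s(n,r)$ of sparse paving ones satisfy $\log s(n,r)\sim\log m(n,r)$. Their explicit upper bound on~$m(n,r)$ uses matroid erections, antichains and the LYM-inequality.

We prove the same bound in about a page, without these tools. The main step is an induction on the number of edges that bounds the number of clique partitions of an arbitrary graph. We also prove the matching lower bound in full, so that apart from basic matroid theory and probability, the only result we quote is Shearer's product theorem.
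\end{abstract}

\maketitle

\section{Introduction}

Crapo and Rota~\cite{CR70} suggested that most matroids are paving, and Mayhew, Newman, Welsh, and Whittle~\cite{MNWW11} turned this into a precise conjecture. By duality, it amounts to saying that almost all matroids are sparse paving. Pendavingh and van der Pol showed that the two classes have asymptotically the same logarithmic size, first without restriction on the rank~\cite{PvdP15}, and then in every fixed rank~$r\ge3$~\cite{PvdP17}. The second of these results is the subject of this paper.

Most of the work in~\cite{PvdP17} goes into the upper bound. A matroid is built up one rank at a time, using the erections of Crapo~\cite{Cra70} and Knuth~\cite{Knu75}. For each flat, a lexicographically minimal generating set is chosen and cut into overlapping circuits. The LYM-inequality, applied to an auxiliary antichain, limits the number of these circuits. The resulting encodings are counted in rank~3, and Shearer's lemma carries the count to higher rank.

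Sharper asymptotics are now known. Van der Hofstad, Pendavingh, and van der Pol~\cite{HPP22} found the second-order term for~$r\ge4$, and Kwan, Sah, and Sawhney~\cite{KSS23} found it for~$r=3$. Both papers use~\cite[Theorem~3]{PvdP17}, and hence erections, to pass from paving matroids to all matroids. Bennett and Frieze~\cite{BF26} allow the rank to grow slowly, and Lee~\cite{Lee26} obtains a further term for~$r\ge4$.

Our aim is a simpler proof of the original theorem. Of the steps listed above we keep only the last, and we replace the others by one recursion. Up to loops and parallel elements, a matroid of rank~3 is a partition of the edges of a complete graph into cliques. If we count such partitions for \emph{all} graphs, then we can remove the clique through a given edge and apply induction. A clique with~$t$ further vertices can be chosen in at most~$\binom{n-2}{t}$ ways, and it uses up at least~$3t$ edges. So each edge contributes a factor of order at most~$n^{1/3}$, which is the bound we need.

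\subsection{Results}

Let~$m(n,r)$, $p(n,r)$, and~$s(n,r)$ count the matroids, the paving matroids, and the sparse paving matroids that have rank~$r$ and groundset~$[n]$. Logarithms are to base~2.

\begin{theorem}\label{thm:main}
	If~$r\ge3$ is fixed and~$n\to\infty$, then
	\begin{equation*}
		\log s(n,r)\sim\log p(n,r)\sim\log m(n,r)\sim\frac{\log n}{n}\binom{n}{r}.
	\end{equation*}
\end{theorem}

Since~$s(n,r)\le p(n,r)\le m(n,r)$, this is immediate from the next two bounds. The first is~\cite[Theorem~5]{PvdP17}, where it is proved for~$n\ge r+12$.

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
	If~$r\ge3$ and~$n\ge r+9$, then $\log m(n,r)\le\frac{1}{n-r+1}\binom{n}{r}\log(\e(n-r+1))$.
\end{restatable}

The second is~\cite[Theorem~10]{PvdP17} for~$r\ge3$.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
	If~$r\ge3$ is fixed and~$n\to\infty$, then
	\begin{equation*}
		\log s(n,r)\ge\frac{1}{n-r+1}\binom{n}{r}\log\left(\e^{1-r}(n-r+1)(1+o(1))\right).
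	\end{equation*}
\end{restatable}

For Theorem~\ref{thm:lower} we claim no new method. Like Keevash~\cite{Kee18} and~\cite{PvdP17}, we count the outcomes of a random greedy process. The analysis of this process is quoted in~\cite{PvdP17} from Bennett and Bohman~\cite{BB19}; here we give a short proof of the part that is needed.

\subsection{Remainder of the paper}

Section~\ref{sec:preliminaries} collects some standard facts. The new argument, which proves Theorem~\ref{thm:upper}, is in Section~\ref{sec:upper}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. In Section~\ref{sec:closing}, we extend Theorem~\ref{thm:upper} to all~$n\ge r$ and comment on the constant~$\e$.

\section{Preliminaries}\label{sec:preliminaries}

Whenever~$n$ and~$r$ are given, we put
\begin{equation*}
	D\defeq n-r+1\qquad\text{and}\qquad K\defeq\frac1D\binom{n}{r}=\frac1r\binom{n}{r-1}.
\end{equation*}

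\subsection{Matroids}

Our terminology is that of~\cite{Oxl11}. In particular, a \emph{line} is a flat of rank~2. A matroid of rank~$r$ is \emph{paving} if it has no circuit with fewer than~$r$ elements, and \emph{sparse paving} if all its dependent $r$-sets are circuit-hyperplanes.

We call the $(r-1)$-subsets of~$[n]$ \emph{faces}. A \emph{packing} is a collection of $r$-subsets of~$[n]$, no two of which contain a common face. The following observation goes back to Piff and Welsh~\cite{PW71}.

\begin{lemma}\label{lemma:packing}
	If~$0<r<n$, then~$s(n,r)$ is at least the number of packings.
\end{lemma}

\begin{proof}
	Let~$\mathcal{B}$ consist of the $r$-sets outside a given packing. As~$0<r<n$, it is not empty. Let~$B,B'\in\mathcal{B}$ and~$x\in B\setminus B'$, and consider the sets~$B-x+y$ with~$y\in B'\setminus B$. If there is only one, it is~$B'$. If there are more, then they share a face, so again one of them is in~$\mathcal{B}$. Hence~$\mathcal{B}$ is the set of bases of a matroid. If~$X$ is in the packing, then~$X-x+y\in\mathcal{B}$ for all~$x\in X$ and~$y\notin X$, so~$X$ is a circuit-hyperplane.
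\end{proof}

\subsection{The product theorem}

We use Shearer's lemma in its counting form.

\begin{lemma}[Product theorem~\cite{CGFS86}]\label{lemma:shearer}
	Let~$A_1,\ldots,A_N$ be subsets of a finite set~$A$ that cover each element of~$A$ at least~$k\ge1$ times. Then every~$\mathcal{S}\subseteq2^A$ satisfies
	\begin{equation*}
		|\mathcal{S}|^k\le\prod_{i=1}^N\left|\{S\cap A_i:S\in\mathcal{S}\}\right|.
	\end{equation*}
\end{lemma}

\section{Clique partitions and matroids}\label{sec:upper}

\subsection{A bound on the number of clique partitions}

A \emph{clique partition} of a simple graph~$G$ is a collection of cliques, each with at least two vertices, such that every edge lies in exactly one of them. We write~$c(G)$ for the number of clique partitions of~$G$.

\begin{lemma}\label{lemma:cliques}
	Let~$n\ge12$ and~$z\defeq(\e(n-2))^{1/3}$. If~$G$ has at most~$n$ vertices and exactly~$q\ge1$ edges, then $c(G)\le\frac45z^q$.
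\end{lemma}

\begin{proof}
	We use induction on~$q$. A graph without edges has one clique partition, so we may assume that each subgraph of~$G$ with~$q'<q$ edges has at most~$z^{q'}$ clique partitions.

	Fix an edge of~$G$. A clique partition consists of a clique through this edge, together with a clique partition of the remaining edges. If the clique is the edge itself, then~$q-1$ edges remain. A clique with~$t\ge1$ further vertices can be chosen in at most~$\binom{n-2}{t}\le\frac{z^{3t}}{\e^t\,t!}$ ways, and it has $\binom{t+2}{2}=3t+\frac{(t-1)(t-2)}{2}\ge3t$ edges. Therefore
	\begin{equation*}
		c(G)\le z^{q-1}+\sum_{t\ge1}\frac{z^{3t}}{\e^t\,t!}\,z^{q-3t}=\left(\frac1z+\e^{1/\e}-1\right)z^q\le\frac45z^q,
	\end{equation*}
	since~$z\ge(10\e)^{1/3}>3$ and~$\e^{1/\e}<1.45$.
\end{proof}

\subsection{Matroids of rank 3}

The spare factor~$\frac45$ is enough to pay for loops and parallel elements.

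\begin{lemma}\label{lemma:rank3}
	If~$n\ge12$, then $m(n,3)+1\le(\e(n-2))^{\frac{1}{n-2}\binom{n}{3}}$.
\end{lemma}

\begin{proof}
	With~$z$ as in Lemma~\ref{lemma:cliques}, the right-hand side equals~$z^{\binom n2}$.

	Given a matroid of rank~3 on~$[n]$, delete each element~$x$ that is a loop or is parallel to a smaller element. For each such~$x$ record a pair~$(x,y)$, where~$y=x$ if~$x$ is a loop, and~$y$ is the least element parallel to~$x$ otherwise. If~$j$ elements are deleted, then~$j\le n-3$, and the record is one of at most~$n^{2j}$ possibilities.

	What remains is a simple matroid of rank~3. Its lines form a clique partition of the complete graph on its~$n-j$ elements, and its bases are the triples that lie in no line. So the record and the partition determine the original matroid. The partition of~$K_n$ into a single clique does not occur, and hence
	\begin{equation*}
		m(n,3)+1\le\sum_{j=0}^{n-3}n^{2j}c(K_{n-j}).
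	\end{equation*}
	In this range, $\binom n2-\binom{n-j}{2}=\frac{j(2n-j-1)}{2}\ge\frac{j(n+2)}{2}$. Also $n^23^{-(n+2)/2}$ is decreasing for~$n\ge12$, so it is at most~$\frac{144}{2187}<\frac15$. As~$z>3$, Lemma~\ref{lemma:cliques} gives
	\begin{equation*}
		m(n,3)+1\le\frac45z^{\binom n2}\sum_{j\ge0}\left(n^2z^{-(n+2)/2}\right)^j\le\frac45z^{\binom n2}\sum_{j\ge0}5^{-j}=z^{\binom n2}.\qedhere
	\end{equation*}
\end{proof}

\subsection{Matroids of general rank}

\thmupper*

\begin{proof}
	For each $(r-3)$-subset~$T$ of~$[n]$, let~$A_T$ be the collection of $r$-subsets of~$[n]$ that contain~$T$. Then~$|A_T|=\binom{D+2}{3}$, and every $r$-set is in exactly~$\binom r3$ of the~$A_T$.

	Let~$M$ be a matroid of rank~$r$ on~$[n]$ with set of bases~$\mathcal{B}$. If~$T$ is dependent, then~$\mathcal{B}\cap A_T$ is empty. Otherwise, it consists of the sets~$T\cup B$ with~$B$ a basis of~$M/T$, which is a matroid of rank~3 on the~$D+2\ge12$ elements outside~$T$. By Lemma~\ref{lemma:rank3}, there are at most $m(D+2,3)+1\le(\e D)^{|A_T|/D}$ possibilities for~$\mathcal{B}\cap A_T$. Applying Lemma~\ref{lemma:shearer} to the family of all these~$\mathcal{B}$, we find
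	\begin{equation*}
		m(n,r)^{\binom r3}\le\prod_T(\e D)^{|A_T|/D}=(\e D)^{\binom r3\binom nr/D}.\qedhere
	\end{equation*}
\end{proof}

\subsection{Historical remarks}

Lowering the rank by contraction and Shearer's lemma is an idea of Bansal, Pendavingh, and van der Pol~\cite{BPvdP14}, and it plays the same part in~\cite{PvdP17} as it does here. Jany, Jurrius, and Pendavingh~\cite{JJP26} follow an outline similar to ours for $q$-matroids: they reduce to rank~2 and remove the loops, after which they use an analogue of the encoding of paving matroids from~\cite{PvdP17}.

The description of simple rank-3 matroids by clique partitions is classical. It is mentioned in~\cite{PvdP17} and is the starting point of~\cite{KSS23}. Exposing the block through one edge at a time underlies the entropy bound of Linial and Luria~\cite{LL13} for Steiner triple systems, and the way we solve the recursion is standard in the analysis of branching algorithms~\cite[Chapter~2]{FK10}. We are not aware of an earlier appearance of Lemma~\ref{lemma:cliques}.

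\section{A lower bound on the number of sparse paving matroids}\label{sec:lower}

In this section, $r\ge3$ is fixed and~$n$ is large, so that in particular~$D\le K$. Implicit constants depend only on~$r$.

We follow the degrees in the random greedy process, as in~\cite{BB19,BF26}. We arrange the argument as in Warnke's treatment of the differential equation method~\cite{War19}: one martingale estimate is followed by a deterministic induction.

\subsection{A concentration inequality}

The estimate we need is a weak form of Freedman's inequality~\cite{Fre75}.

\begin{lemma}\label{lemma:concentration}
	Let~$(\mathcal{F}_j)$ be a filtration. For~$0\le j<i$, let~$Z_j\in[0,r]$ be $\mathcal{F}_{j+1}$-measurable, and put $\mu_j\defeq\E[Z_j\mid\mathcal{F}_j]$. If always~$\sum_jZ_j\le D$, then~$W\defeq\sum_j(Z_j-\mu_j)$ satisfies
	\begin{equation*}
		\mathbb{P}\left(|W|\ge D^{2/3}\right)\le2\exp\left(-D^{1/3}/(8r)\right).
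	\end{equation*}
\end{lemma}

\begin{proof}
	Let~$\theta=\pm D^{-1/3}/(4r)$. Since~$\e^x\le1+x+x^2$ for~$|x|\le1$, and~$Z_j^2\le rZ_j$, we have $\E[\e^{\theta Z_j}\mid\mathcal{F}_j]\le\exp(\theta\mu_j+r\theta^2\mu_j)$. By successive conditioning, $Y_\theta\defeq\theta W-r\theta^2\sum_j\mu_j$ satisfies~$\E[\e^{Y_\theta}]\le1$.

	If~$|W|\ge D^{2/3}$, then $\sum_j\mu_j\le D+|W|\le2D^{1/3}|W|$. For the value of~$\theta$ that has the sign of~$W$, it follows that $Y_\theta\ge\frac12|\theta W|\ge D^{1/3}/(8r)$. Now apply Markov's inequality to~$\e^{Y_\theta}$ for both values of~$\theta$.
\end{proof}

\subsection{The random greedy packing}

We grow a packing, starting from the empty one. A face is \emph{free} if it lies in no member of the current packing, and an $r$-set is \emph{available} if all its faces are free. In each step we add a uniformly random available set; if there is none, the step is \emph{idle}.

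Let~$Q_i$ be the number of available sets after~$i$ steps, and put
\begin{equation*}
	x_i\defeq1-\frac iK\qquad\text{and}\qquad D_i\defeq Dx_i^{r-1}.
\end{equation*}
As long as no step is idle, $x_i$ is the fraction of faces that are free. We will show that each free face then lies in about~$D_i$ available sets.

\begin{lemma}\label{lemma:greedy}
	There is a constant~$\gamma=\gamma(r)\in(0,1)$ such that, with probability~$1-o(1)$,
	\begin{equation}\label{eq:many}
		Q_i\ge\left(1-2D^{-1/6}\right)(K-i)D_i\qquad\text{for all }0\le i<\ell\defeq\left\lfloor(1-D^{-\gamma})K\right\rfloor.
	\end{equation}
\end{lemma}

\begin{proof}
	For every face~$S$, free or not, let~$d_i(S)$ count the $r$-sets containing~$S$ whose \emph{other}~$r-1$ faces are free after~$i$ steps. Thus~$d_0(S)=D$, and if~$S$ is free, then~$d_i(S)$ is the number of available sets containing it. Define
	\begin{equation*}
		Z_i(S)\defeq d_i(S)-d_{i+1}(S)\qquad\text{and}\qquad\Delta_i\defeq1+\max_S|d_i(S)-D_i|,
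	\end{equation*}
	and let~$\mu_i(S)$ be the expectation of~$Z_i(S)$ given the first~$i$ steps.

	Two distinct faces lie in at most one $r$-set, so~$0\le Z_i(S)\le r$. Moreover~$\sum_iZ_i(S)\le D$. By Lemma~\ref{lemma:concentration} and a union bound over polynomially many pairs~$(S,i)$, with probability~$1-o(1)$ we have
	\begin{equation}\label{eq:good}
		\Bigl|\sum_{j<i}\bigl(Z_j(S)-\mu_j(S)\bigr)\Bigr|\le D^{2/3}\qquad\text{for all faces $S$ and all $i\le K$.}
	\end{equation}
	It remains to deduce~\eqref{eq:many} from~\eqref{eq:good}.

	We first consider a single step. Suppose that~$i\le K-1$, that none of the first~$i$ steps was idle, and that~$\Delta_i\le D_i/2$. Summing~$d_i(S)$ over the~$r(K-i)$ free faces counts each available set~$r$ times, so
	\begin{equation}\label{eq:Q}
		|Q_i-(K-i)D_i|\le(K-i)\Delta_i.
	\end{equation}
	In particular, the next step is not idle. A set~$X$ counted by~$d_i(S)$ is lost in this step precisely when the new set contains one of the~$r-1$ faces of~$X$ other than~$S$. These faces are free, and only~$X$ contains two of them, so this happens for~$(r-1)D_i+O(\Delta_i)$ of the available sets. Hence
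	\begin{equation*}
		\mu_i(S)=\frac{d_i(S)\bigl((r-1)D_i+O(\Delta_i)\bigr)}{Q_i}=\frac{(r-1)D_i+O(\Delta_i)}{K-i}.
	\end{equation*}
	On the other hand, from $D_{i+1}=D_i\bigl(1-\frac1{K-i}\bigr)^{r-1}$ and~$D_i\le Kx_i=K-i$ we get $D_i-D_{i+1}=\frac{(r-1)D_i+O(1)}{K-i}$. So there is a constant~$C=C(r)>0$ such that, for all~$S$,
	\begin{equation}\label{eq:drift}
		|\mu_i(S)-(D_i-D_{i+1})|\le\frac{C\Delta_i}{K-i}.
	\end{equation}

	Now take~$\gamma\defeq\frac{1}{6(C+r)}$, and put~$b_i\defeq2D^{2/3}x_i^{-C}$ for~$i\le\ell$. For~$i<\ell$ we have~$x_i\ge D^{-\gamma}$, and
	\begin{equation}\label{eq:b}
		b_i\le2D^{-1/6}D_i\le\frac{D_i}{2},\qquad b_{i+1}=b_i\left(1-\frac1{K-i}\right)^{-C}\ge b_i+\frac{Cb_i}{K-i}.
	\end{equation}
	We show by induction on~$i\le\ell$ that none of the first~$i$ steps is idle and that~$\Delta_i\le b_i$. If this is true for all~$j<i$, then~\eqref{eq:Q} and~\eqref{eq:drift} hold for all~$j<i$, and the first assertion follows. For the second, write $d_i(S)-D_i=\sum_{j<i}(D_j-D_{j+1}-Z_j(S))$. By~\eqref{eq:good}, \eqref{eq:drift}, and~\eqref{eq:b},
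	\begin{equation*}
		\Delta_i\le1+D^{2/3}+\sum_{j<i}\frac{Cb_j}{K-j}\le b_0+\sum_{j<i}(b_{j+1}-b_j)=b_i.
	\end{equation*}
	This completes the induction. Substituting~$\Delta_i\le b_i\le2D^{-1/6}D_i$ in~\eqref{eq:Q} gives~\eqref{eq:many}.
\end{proof}

\thmlower*

\begin{proof}
	Consider the sequences of~$\ell$ sets that the process can produce in its first~$\ell$ steps while satisfying~\eqref{eq:many}. Each has probability~$\prod_{i<\ell}Q_i^{-1}$, and by Lemma~\ref{lemma:greedy} these probabilities sum to at least~$\frac12$. At most~$\ell!$ sequences give the same packing, so by Lemma~\ref{lemma:packing},
	\begin{equation*}
		s(n,r)\ge\frac{1}{2\,\ell!}\prod_{i<\ell}\left[\left(1-2D^{-1/6}\right)(K-i)Dx_i^{r-1}\right].
	\end{equation*}
	We have~$\prod_{i<\ell}(K-i)\ge\ell!$, and hence also $\prod_{i<\ell}x_i\ge\ell!/K^\ell\ge\left(\frac{\ell}{\e K}\right)^\ell$. It follows that
	\begin{equation*}
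		s(n,r)\ge\frac12\left(\left(1-2D^{-1/6}\right)(\ell/K)^{r-1}\,\e^{1-r}D\right)^\ell.
	\end{equation*}
	As~$\ell=(1-O(D^{-\gamma}))K$ and~$D^{-\gamma}\log D\to0$, we conclude that $\log s(n,r)\ge K\left(\log(\e^{1-r}D)-o(1)\right)$.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Closing remarks}\label{sec:closing}

\subsection{Small corank}

The inequality of Theorem~\ref{thm:upper} is in fact true for all~$3\le r\le n$, so that it includes the bound on~$p(n,r)$ in~\cite[Theorem~4]{PvdP17}. To see this, it suffices to check Lemma~\ref{lemma:rank3} for~$3\le n\le11$.

For~$n\le5$, use~$m(n,3)+1\le2^{\binom n3}$ and the fact that~$2^d\le\e d$ for~$d=1,2,3$.

For~$6\le n\le11$, let~$B(n)$ be the number of partitions of~$[n]$. A matroid of rank~2 on~$[n-1]$ is determined by a partition of~$[n]$ with at least three blocks, namely its parallel classes and the set consisting of~$n$ and the loops. So~$m(n-1,2)+1\le B(n)$. Apply Lemma~\ref{lemma:shearer} to the sets of bases of the rank-3 matroids on~$[n]$ together with the empty set, taking for~$A_i$ the triples that contain~$i$. This gives~$(m(n,3)+1)^3\le B(n)^n$. It is therefore enough that~$B(n)\le(\e(n-2))^{(n-1)/2}$, which the following table confirms.
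\begin{equation*}
	\begin{array}{c|rrrrrr}
		n&6&7&8&9&10&11\\\hline
		B(n)&203&877&4140&21147&115975&678570\\
		\text{lower bound on }(\e(n-2))^{(n-1)/2}&380&2500&17000&130000&10^6&8\cdot10^6
	\end{array}
\end{equation*}

\subsection{The constant inside the logarithm}

The inequality~$\binom{t+2}{2}\ge3t$ is tight only for cliques on three or four vertices. If we take~$z^3=a(n-2)$ in the proof of Lemma~\ref{lemma:cliques}, for a constant~$a>0$, then the factor in front of~$z^q$ can be replaced by
\begin{equation*}
	\sum_{t\ge0}\binom{n-2}{t}z^{-\binom{t+2}{2}}\le\frac1a+\frac1{2a^2}+\frac{\e^{1/a}}{z}.
\end{equation*}
For~$a>\frac{1+\sqrt3}{2}$, the right-hand side tends to a limit below~1, while the series $\sum_j(n^2z^{-(n+2)/2})^j$ in Lemma~\ref{lemma:rank3} tends to~1. So Theorem~\ref{thm:upper} holds with any such~$a$ in place of~$\e$, once~$n-r$ is large enough in terms of~$a$.

This falls short of the true constant in rank~3, which is~$\frac{1+\sqrt3}{2}\e^{\sqrt3/2-3}$ by~\cite{KSS23}. Our recursion takes no account of the fact that fewer cliques pass through an edge as the graph becomes sparser.

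\end{document}
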